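# Active Automata Learning Without Reset: Query and Symbol Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning algorithms such as $L^*$, TTT and $L^{\#}$ reset the system before every query. We show that their complexity bounds essentially survive when no reset is available. Let the hidden Mealy machine have $n$ states and $k$ inputs, and let counterexamples have length at most $m$. We present $L^{\flat}$, a randomized polynomial-time algorithm that needs only $kn^{2+o(1)}\log(km)$ queries, each preceded by a homing sequence instead of a reset. We also give a learner, running in exponential time, that needs $O(kn^2(n+m))$ input symbols and $O(kn+\log m)$ equivalence queries. For $m\in O(n)$, no learner improves both of these bounds asymptotically, even with a reset. The two learners reduce the number of symbols used by the classical algorithm of Rivest and Schapire by factors $n^{1-o(1)}$ and $n^2$, respectively.

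## 1 Introduction

In 1989, Rivest and Schapire [18] showed that a finite automaton can be learned efficiently from a single uninterrupted experiment. Angluin's $L^*$ algorithm [1] had assumed that every query starts in the initial state. Rivest and Schapire removed this assumption by means of a *homing sequence*, an input sequence whose outputs reveal the state in which it ends. Their learner constructs such a sequence along the way and uses it in place of a reset. This matters in practice, since resetting a running system is often costly and sometimes impossible [4,6].

Let $n$ be the number of states, $k$ the number of inputs, and $m$ the length of the longest counterexample. With a reset, algorithms such as TTT [10] and the $L^{\#}$ algorithm of Vaandrager, Garhewal, Rot and Wißmann [21] need $O(kn^2+n\log m)$ queries. For $n\in O(m)$, they need $O(kmn^2+nm\log m)$ input symbols.

Without a reset, the known bounds are much worse. Rivest and Schapire run a separate copy of $L^*$ for each outcome of the homing sequence. Even with adaptive homing sequences, this amounts to order $n$ copies with order $kn^2$ queries each, and each query is preceded by up to order $n(n+m)$ symbols of homing. Ignoring logarithmic factors, the total is $kn^3$ queries and $kn^4(n+m)$ symbols. To our knowledge, these bounds have not been improved since.

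In this paper we show that the loss can be avoided:

- The *query complexity* of $L^{\#}$ can be matched without a reset, up to subpolynomial factors, in polynomial time (Theorem 3.6). Our algorithm $L^{\flat}$ lets all outcomes of the homing sequence work on shared hypotheses.
- The *symbol complexity* of $L^{\#}$ can be matched without a reset, up to a constant factor (Theorem 4.2). This second learner uses no homing sequence, but it takes exponential time.
- For $m\in O(n)$, every learner needs $\Omega(kn^3)$ symbols or $\Omega(kn)$ equivalence queries (Theorem 4.3). The second learner meets both bounds.

For fixed $k$ and $m\in O(n)$, and ignoring logarithmic factors, the results compare as follows.

| Algorithm | Reset | Queries | Symbols | Time |
|---|---|---|---|---|
| $L^{\#}$, TTT | yes | $n^2$ | $n^3$ | polynomial |
| Rivest–Schapire | no | $n^3$ | $n^5$ | polynomial |
| $L^{\flat}$ | no | $n^{2+o(1)}$ | $n^{4+o(1)}$ | polynomial |
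| Majority learner | no | $n^2$ | $n^3$ | exponential |

We do not achieve the optimal number of symbols in polynomial time. A gap of $n^{1+o(1)}$ remains.

*Related work.* Later work on learning without reset has mostly pursued other goals than worst-case bounds. The $hW$-inference method [4] is a heuristic that performs well on benchmarks, and it has recently been extended to machines with registers [6]. Other approaches dispense with the teacher by assuming a characterization set [5] or a small cover time [19], or by using SAT solvers [16].

$L^{\flat}$ uses several known ideas. Adaptive homing and binary search in counterexamples come from [18]. Classifying states by a tree of tests comes from Kearns and Vazirani [12], and its combination with binary search appears in [11]. Checking a state by a randomly chosen separating sequence is due to Yannakakis and Lee [23]. Our count of hypothesis changes uses the smaller-half argument of Hopcroft [9] and Sleator and Tarjan [20]. The new ingredient is a hierarchy of starting points that prevents work from being duplicated.

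The majority learner combines the halving algorithm [3,14] with certificates in the style of [7,8]. Its random experiment refines one from [18], which uses $n+1$ access sequences where we use $2n$. The lower bound adapts arguments of Vasilevskii [22] and Balcázar et al. [2]; see also [13]. For background on homing sequences, see [15,17].

We first define the learning game and test trees (Section 2). We then present $L^{\flat}$ (Section 3), followed by the majority learner and the lower bound (Section 4). All proofs are in Appendix A.

## 2 Mealy Machines, Tests and Trees

We fix finite sets $I$ of *inputs* and $O$ of *outputs*, with $|I|=k\ge2$. We write $\log$ for the logarithm to base 2.

**Definition 2.1.** A *Mealy machine* $\mathcal M=(Q,\delta,\lambda)$ consists of a finite set $Q$ of states and total maps $\delta\colon Q\times I\to Q$ and $\lambda\colon Q\times I\to O$, which we extend to words. Two states are *equivalent* if they give the same output on every word. Otherwise they are *apart*.

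**Definition 2.2.** In the *learning game without reset*, the teacher has a Mealy machine $\mathcal M$ with at most $n$ states and a *current state* $q$. The learner has two operations.

- $\mathrm{Run}(\sigma)$: the teacher replies $\lambda(q,\sigma)$, and the current state becomes $\delta(q,\sigma)$. This costs $|\sigma|$ symbols.
- $\mathrm{EquivQuery}(\mathcal H)$: for a Mealy machine $\mathcal H$ with an initial state, the teacher replies `yes` if that state is equivalent to $q$. Otherwise it replies with a word on which their outputs differ. The current state does not change.

The game ends with the first `yes`.

The learner knows the bound $n\ge4$, but not the bound $m$ on the length of counterexamples. The teacher may choose counterexamples on the basis of the entire past. If $\mathcal M$ is strongly connected, the final hypothesis describes all of $\mathcal M$. Our upper bounds do not need this assumption.

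**Definition 2.3.** A *test* is a pair $e=(x,\omega)$ with $x\in I^+$, $\omega\in O^+$ and $|\omega|\le|x|$. Its *length* is $|x|$. A state $q$ *passes* $e$ if $\lambda(q,x)$ ends with $\omega$, and *fails* $e$ otherwise. An *answer* is a test together with one of these two results. A list of answers is *realizable* if a single state of $\mathcal M$ gives all of them.

For a word $u$, let $u\cdot e=(ux,\omega)$. Then $q$ passes $u\cdot e$ iff $\delta(q,u)$ passes $e$. We use the same notation for answers, lists and trees.

**Definition 2.4.** A *test tree* is a binary tree in which every inner node carries a test and has one child for each result. We write $\mathrm{path}(v)$ for the answers leading to node $v$, and $[v]$ for the set of states that give all these answers. Node $v$ is *inhabited* if $[v]\neq\emptyset$.

Every node counts as *below* itself. Two nodes are *incomparable* if neither is below the other, in which case the states of one are apart from the states of the other.

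For a set $X$ of pairwise incomparable nodes of $T$, the *restriction* $T|X$ is the test tree whose leaves are the members of $X$ and whose inner nodes are the lowest common ancestors of pairs of them. Every state of $[v]$, for $v\in X$, belongs to the leaf $v$ of $T|X$.

A test tree can also serve as an adaptive homing sequence. To *execute* it, we run the test at the root, move to the matching child, and continue from the state thus reached until we arrive at a leaf. Let $R(v)$ be the set of states in which $\mathcal M$ can be when an execution arrives at $v$.

**Lemma 2.5 ([18]).** *Start with a one-node tree, and repeatedly extend a leaf $v$ by a test that one state of $R(v)$ passes and another fails. Then the tree never has more than $n$ leaves.*

Without a reset, we never know that two tests were applied to the same state. Random repetition nevertheless shows that *some* state gives all the answers in a list.

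**Lemma 2.6.** *Let a list of $\ell$ answers be unrealizable. Suppose that $N$ times a state is chosen, depending arbitrarily on the past, after which a uniformly random test from the list is applied to it. Then all $N$ results agree with the list with probability at most $e^{-N/\ell}$.*

## 3 Learning Algorithm

$L^{\flat}$ maintains a *homing tree*, initially a single node, and executes it before every query. A leaf of this tree acts as an initial state, and we call it a *view*. There are up to $n$ views, and the learner cannot choose which one it reaches.

We let views share a hypothesis. Altogether $O(kn\log n)$ corrections to it suffice, and a view can find one with about $n$ queries. The danger is that $n$ views spend their queries on the same correction. In that case, however, each of them has found a word leading into the same class of states. That class can then serve as their common starting point, which is a view of the next *level*. So at each level, either many different corrections are found or the next level has few views.

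### 3.1 Hypothesis construction

A shared hypothesis cannot rely on access sequences. We build it from statements that certain states exist.

**Definition 3.1.** A *model* consists of a test tree $T$, a *preferred* child for each inner node, and a partial map assigning to a leaf $s$ and an input $i$ a *record* $(o,v)$, where $o\in O$ and $v$ is a node. The record is *true* if some $q\in[s]$ has $\lambda(q,i)=o$ and $\delta(q,i)\in[v]$. The model is *sound* if all leaves are inhabited and all records are true.

Let $g(v)$ be the leaf reached from $v$ along preferred children. The *hypothesis* of the model has the leaves as states. It has the transition $s\xrightarrow{i/o}g(v)$ if $(s,i)$ has record $(o,v)$, and a self-loop with a fixed output if $(s,i)$ has no record.

A sound model has at most $n$ leaves. The *trivial* model has one node and no records.

**Definition 3.2.** A *claim* is a tuple $(s,i,o,t)$, with $s$ and $t$ leaves, such that $s\xrightarrow{i/o}t$ is not a transition of the hypothesis. Its *target* is $t$. The claim is *true* if $(o,t)$ would be a true record for $(s,i)$.

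Models change through two operations.

**$\mathrm{Update}(C)$** takes a set of true claims with pairwise distinct targets. It first treats each claim $(s,i,o,t)$ in turn.

1. *Fill.* If $(s,i)$ has no record, give it the record $(o,t)$.
2. *Deepen.* If $(s,i)$ has a record $(o,v)$ with $t$ below $v$, replace it by $(o,t)$ and prefer every child on the path from $v$ to $t$.
3. Otherwise, put the claim aside.

Then, for each leaf $s$ with claims put aside, it selects the input $i$ that occurs in most of them. Let $X$ be the set of targets of the claims put aside for $(s,i)$.

- If $|X|\ge2$, replace $s$ by the tree $i\cdot(T|X)$.
- If $|X|=1$, let $(s,i,o,t)$ be the claim and $(o',v)$ the record of $(s,i)$. If $o\ne o'$, extend $s$ by the test $(i,o)$. Otherwise, extend $s$ by $i\cdot e$, where $e$ is the test at the lowest common ancestor of $t$ and $v$.

**$\mathrm{Refine}(P,X)$** takes a tree $P$ obtained from $T$ by extending leaves, and a set $X$ of pairwise incomparable inhabited nodes of $P$, each below a leaf of $T$. For each leaf $t$ of $T$, let $X_t$ be the set of members of $X$ below $t$. If $|X_t|\ge2$, the operation replaces $t$ by $P|X_t$.

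In both operations, a replaced leaf becomes the root of the new subtree. New leaves have no records, and new inner nodes have arbitrary preferences. The *weight* of $\mathrm{Update}(C)$ is $|C|$. The weight of $\mathrm{Refine}$ is the increase in the number of leaves.

**Lemma 3.3.** *Both operations preserve soundness. Any sequence of operations starting from the trivial model has total weight at most $W=7kn\log n$.*

### 3.2 Main loop of the algorithm

Let $\gamma\in(0,1/2]$ be the permitted failure probability, and put

$$r=\lceil\sqrt{\log n}\,\rceil,\qquad B=2^r,\qquad b_j=\lceil n/B^{j+1}\rceil,\qquad c_0=n,\qquad c_{j+1}=2b_j .$$

Then $b_{r-1}=1$. Moreover, $b_j\le c_j\le 2Bb_j$ and $c_j\le2n$ for $0\le j<r$.

There are levels $0,\dots,r-1$. Level $j$ has its own model, initially trivial, with tree $T_j$ and hypothesis $\mathcal H_j$. Each level works in *phases*, during which its model is fixed. It also has a *routing tree* $P_j$, which equals $T_j$ at the start of a phase and grows during the phase.

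Views of level 0 sit at leaves of the homing tree. Views of level $j+1$ sit at leaves of $P_j$. A view is created when the learner arrives at a leaf that has none. If the view is later deleted, the next arrival creates a fresh one.

In each phase, a view $A$ of level $j$ first searches for a claim. After that it has:

- a word $u_A$,
- a *position* $p_A$, which is a node of $P_j$,
- a list of answers observed at visits to $A$,
- a flag saying whether it is *verified*, initially false.

$L^{\flat}$ repeats the following *round*. It executes the homing tree and visits the view at the leaf reached. At a visit to a view $A$ of level $j$, it applies the first rule that is applicable.

- **(R1)** If $A$ has no claim, perform the next step of its search.
- **(R2)** If $p_A$ is an inner node with test $e$, and $A$ has no verification in progress, run $u_A\cdot e$. Add the answer to the list of $A$, and move $p_A$ to the matching child.
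- **(R3)** If $A$ is not verified, perform the next step of its verification, starting one if none is in progress.
- **(R4)** Otherwise, run $u_A$ and visit the view of level $j+1$ at $p_A$.

Rules (R1)–(R3) end the round. A round therefore consists of homing followed by one input word, and we count it as one *query*. Its *route* is the sequence of views visited. Every answer is stored together with the route of the round that produced it.

### 3.3 Counterexample processing and verification

To *sift* a word $w$, a view of level $j$ walks down $T_j$ from the root. For each test $e$ that it meets, it runs $w\cdot e$, using one visit per test. The *search* of view $A$ proceeds as follows.

1. Sift the empty word, obtaining a leaf $s_0$.
2. At the next visit, pose $\mathrm{EquivQuery}$ for $\mathcal H_j$ with initial state $s_0$. On `yes`, the algorithm stops. Otherwise, run the counterexample $i_1\cdots i_l$ in the same visit, observing $o_1\cdots o_l$. Let $s_0,s_1,\dots$ be the corresponding states of $\mathcal H_j$, and let $z$ be the first index at which $\mathcal H_j$ gives a different output.
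3. Call an index $h<z$ *good* if sifting $i_1\cdots i_h$ yields $s_h$, and *bad* otherwise. Index 0 is good by step 1, and we declare $z$ bad. By binary search, find a good $h$ such that $h+1$ is bad.
4. Put $w=i_1\cdots i_h$ and $u_A=wi_{h+1}$. Let $t$ be the leaf obtained by sifting $u_A$, reusing the result of step 3 if $h+1<z$.

The tuple $(s_h,i_{h+1},o_{h+1},t)$ is a claim: either $t\ne s_{h+1}$, or $h+1=z$ and the output differs from that of $\mathcal H_j$. The view sets $p_A=t$. Its list consists of $w\cdot\mathrm{path}(s_h)$, the passed test $(u_A,o_{h+1})$, and $u_A\cdot\mathrm{path}(t)$. All these answers were observed at visits to $A$.

The list will always contain $u_A\cdot\mathrm{path}(p_A)$. Hence, *if the list is realizable, then the claim is true and $p_A$ is inhabited.*

A *verification* checks this. Suppose that it is the $\nu$-th verification started by the algorithm, and that the list has length $\ell$. It takes $\lceil\ell\ln(\nu(\nu+1)/\gamma)\rceil$ visits, and each visit runs a uniformly random test from the list. If all results agree with the list, then $A$ becomes verified, and the node $p_A$ is *certified* with the claim of $A$ for the rest of the phase.

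### 3.4 Conflicts and phases

A disagreement during verification yields a *conflict* at $A$: a test $e$ and two visits to $A$, such that the state at one visit passes $e$ and the state at the other fails it. A conflict is resolved at once, using the routes of the two visits.

1. If $A$ has level 0, extend the homing tree by $e$ at the leaf of $A$, and delete $A$.
2. If both visits came directly from the same view $A'$, resolve the conflict at $A'$ with test $u_{A'}\cdot e$.
3. Otherwise they came from distinct views $A'$ and $A''$ of some level $j$. Extend $P_j$ by $e$ at the leaf of $A$, and delete $A$. We call this a *split* with *witnesses* $A'$ and $A''$. Witness $A'$ adds to its list the answer to $u_{A'}\cdot e$ from its visit, moves to the matching child, and ceases to be verified. Witness $A''$ does the same.

Whenever a view of level $j$ is deleted, the view of level $j+1$ at its position is deleted too, if there is one. This applies recursively.

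A split adds a leaf that is not yet known to be inhabited. To keep such leaves from accumulating views, every $b_j$-th split in a phase of level $j$ is followed by a *flush*. A flush deletes all views of level $j+1$, makes all views of level $j$ unverified, and cancels their verifications in progress.

A phase of level $j$ ends in one of two ways.

- It *succeeds* as soon as there is a set $X$ of $b_j$ pairwise incomparable certified nodes. Suppose that $y$ leaves of $T_j$ have a member of $X$ below them. If $y\ge b_j/2$, choose one certified claim for each of these leaves and apply $\mathrm{Update}$. Otherwise apply $\mathrm{Refine}(P_j,X)$. In both cases the operation has weight at least $b_j/2$.
- It is *abandoned* as soon as $c_j$ views of level $j$ have been deleted during the phase. Simultaneous deletions are counted one at a time.

When the phase ends, all views of level $j+1$ are deleted. The views of level $j$ discard their searches, claims and lists, and become unverified. Since $b_{r-1}=1$, rule (R4) is never applied at the top level.

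Resolving a conflict requires that old routes remain meaningful.

**Lemma 3.4.** *Consider any visit to a view that still exists. Every earlier view on its route still exists, is verified, and has the same word and position as during that visit. In particular, resolving a conflict at $A$ is well defined and results in the deletion of $A$.*

### 3.5 Complexity

The next lemma bounds the work in a phase and the disturbance that a phase causes one level up. Its bounds hold whatever the outcomes of the random choices.

**Lemma 3.5.** *At most $c_j$ views of level $j$ exist at any time. In a phase of level $j$:*

1. *at most $2c_j$ views of level $j$ take part;*
2. *there are at most $3c_j$ splits and at most $6B$ flushes;*
3. *at most $12c_j$ views of level $j+1$ are deleted, including those deleted at its end.*

A phase thus costs $O(Bc_j)$ searches and verifications. If it succeeds, it uses up at least $b_j/2$ of the weight allowed by Lemma 3.3. If it is abandoned, we charge it to the level below. This loses a factor $B^2$ once and a factor 12 per level, which explains the choice of $r$ and $B$.

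**Theorem 3.6.** *With probability at least $1-\gamma$, $L^{\flat}$ finds a correct hypothesis with*

$$kn^2\cdot2^{O(\sqrt{\log n})}\cdot\log(km/\gamma)$$

*queries and $kn\cdot2^{O(\sqrt{\log n})}$ equivalence queries. In that event, all its hypotheses have at most $n$ states, and its running time is polynomial in $n$, $k$, $m$ and $\log(1/\gamma)$.*

Giving each level its own model keeps tests short, because conflicts pass tests only from higher levels to lower ones.

**Theorem 3.7.** *In the same event, each query of $L^{\flat}$ costs $O(n(n+m)\sqrt{\log n})$ symbols. Hence $L^{\flat}$ uses $kn^{3+o(1)}(n+m)\log(km/\gamma)$ symbols in total.*

## 4 Optimal Symbol Complexity

Most symbols of $L^{\flat}$ are spent on homing. We now show that a learner with enough computing time need not pay for homing at all.

### 4.1 Learning by majority

Let $V$ be the set of all machines with state set $\{1,\dots,n\}$ and a starting state that are consistent with everything observed so far. Each member of $V$ has a current state, determined by the inputs so far. The hidden machine, padded with unreachable states, always belongs to $V$.

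Put $\varepsilon=n^{-1/2}$. A word $\sigma$ is *settled* if more than $(1-\varepsilon)|V|$ members give the same output on $\sigma$ from their current states. We call this output $f(\sigma)$, and write $f(u\mid\eta)$ for the last $|\eta|$ symbols of $f(u\eta)$.

The learner keeps a length bound $L$, initially 1. Words $u$ and $v$ are *$f$-apart* if $f(u\mid\eta)\ne f(v\mid\eta)$ for some *witness* $\eta$ of length at most $L$.

**Lemma 4.1.** *If all words of length at most $2n+L$ are settled, then one of the following holds.*

- *(a) Some hypothesis with fewer than $2n$ states agrees with $f$ on all words of length at most $L$.*
- *(b) There are $2n$ pairwise $f$-apart words of length less than $2n$.*

In case (b), the majority predicts more states than $\mathcal M$ has, so it must be wrong in many places. One experiment from the current state has a fair chance of exposing this. The *majority learner* repeatedly applies the first applicable rule and updates $V$.

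- **(M1)** If a word of length at most $2n+L$ is not settled, run it.
- **(M2)** In case (a), pose an equivalence query for that hypothesis. If the counterexample $\sigma$ is longer than $L$, put $L:=2|\sigma|$.
- **(M3)** In case (b), fix a witness $\eta_{uv}=\eta_{vu}$ for each pair of the $2n$ words. Choose an ordered pair $(u,v)$ of distinct words uniformly at random, and run $u\,\eta_{uv}$.

**Theorem 4.2.** *Let $|O|\le n^{O(1)}$. The majority learner finds a correct hypothesis. In expectation, it runs $O(kn^2)$ words with $O(kn^2(n+m))$ symbols in total. It poses $O(kn+\log m)$ equivalence queries, all for hypotheses with fewer than $2n$ states.*

### 4.2 A lower bound

**Theorem 4.3.** *For $k\ge2$ and sufficiently large $n$, there are a teacher and a distribution over strongly connected machines with at most $n$ states and two outputs, with the following property. Every learner, in expectation, poses more than $(k-1)n/8$ equivalence queries or uses $\Omega(kn^3)$ symbols. These costs arise before the first counterexample longer than $n+1$. This holds even if the learner is randomized and may reset the machine.*

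For $m\in O(n)$, the two bounds of Theorem 4.2 therefore cannot both be improved asymptotically. Some limit on equivalence queries is necessary in Theorem 4.3, since the halving algorithm with unrestricted hypotheses runs no inputs at all.

## 5 Conclusions and Future Work

We showed that learning without reset can match the symbol complexity of $L^{\#}$, and can match its query complexity up to subpolynomial factors in polynomial time. The first result rests on the fact that $2n$ access sequences collide in at least $n$ pairs. The second rests on the observation that duplicated work reveals a common starting point.

The main open problem is to obtain the optimal number of symbols in polynomial time. By Theorem 4.2, any obstacle must be computational. An algorithm along the lines of $L^{\flat}$ would have to skip homing for most queries. We also do not know whether the factor $2^{O(\sqrt{\log n})}$ can be made polylogarithmic, or whether $L^{\flat}$ can be made deterministic. We have not implemented either learner, and our constants are not tuned for practice.

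## A Omitted Proofs

### Proof of Lemma 2.5

The leaf reached by an execution is a function of the state in which the execution starts. Each extension makes both new leaves reachable. So every leaf is reached from some state, and there are at most $n$ leaves. ∎

### Proof of Lemma 2.6

Every state contradicts at least one answer in the list. Conditional on the past, each result therefore agrees with probability at most $1-1/\ell$. ∎

### Proof of Lemma 3.3

*Soundness.* Filled and deepened records are true because the claims are true. Extending leaves does not change $[v]$ for any existing node $v$, so the remaining records stay true. It remains to check that new leaves are inhabited.

- If $s$ is replaced by $i\cdot(T|X)$, the state that makes the claim with target $t\in X$ true lies in the new leaf for $t$.
- Suppose $|X|=1$. If $o\ne o'$, the test $(i,o)$ separates the states that make the claim and the record true. If $o=o'$, then $t$ was not below the record's node when the claim was put aside. It is not below $v$ now, since records only move down. As $t$ is a leaf, $t$ and $v$ are incomparable, so $i\cdot e$ separates those two states.
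- In $\mathrm{Refine}$, the new leaf for $v\in X$ contains $[v]$.

*Weight.* The tree gains at most $n-1$ leaves in total. So all $\mathrm{Refine}$ operations together have weight less than $n$. Fewer than $2n$ nodes ever exist, so there are at most $2kn$ fills.

If a leaf is extended on account of $d=|X|$ claims, it had at most $kd$ claims put aside, and the tree gains $\max(1,d-1)\ge d/2$ leaves. So at most $2kn$ claims are ever put aside.

We next show that every deepening changes a preference. Consider a claim $(s,i,o,t)$ that deepens the record $(o,v)$. This record was not written in the current $\mathrm{Update}$, for otherwise $v$ would be a leaf different from $t$. So $g(v)\ne t$ at the start of the $\mathrm{Update}$, by the definition of a claim. An earlier deepening with target $t'$ either leaves $g(v)$ unchanged or changes it to $t'$, and $t'\ne t$. Hence $g(v)\ne t$ still holds, and some preference changes.

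In the final tree, designate for each inner node a child with at most half of its leaves as *light*. Every downward path enters at most $\log n$ light nodes. A preference changes to a light child only when a record moves down through that child. Each record starts with a fill and only moves down, so there are at most $2kn\log n$ such changes. At each node, changes alternate between its two children. Hence there are at most $4kn\log n+n$ deepenings.

The total weight is at most $4kn\log n+4kn+2n\le7kn\log n$. ∎

### Proof of Lemma 3.4

We use induction on the course of the execution and on the level. Let $A'$ directly precede $A$ on the route. During the visit, $A'$ was verified and its position was the leaf of $A$. The existence, word, position or flag of $A'$ can change only in four ways:

- $A'$ is deleted;
- the leaf of $A$ is split;
- there is a flush at the level of $A'$;
- the phase of $A'$ ends.

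Each of these deletes $A$. If a view further down the route is affected, then $A'$ is deleted by induction, and hence so is $A$.

Resolving a conflict at $A$ deletes a view that lies on both routes. That deletion propagates along the route to $A$. ∎

### Proof of Lemma 3.5

For level 0, the bound on existing views is Lemma 2.5.

For level $j+1$, consider the tree $P_j$ at the last flush, or at the start of the phase if there has been no flush. Call a leaf of that tree *active* if a certified node now lies below it. There are fewer than $b_j$ active leaves, since the phase has not ended.

An existing view of level $j+1$ was created through a view whose verification started after that moment. A verification starts at a leaf of $P_j$, and positions only move down. So the view sits below an active leaf. There have been fewer than $b_j$ splits since that moment. Hence fewer than $2b_j=c_{j+1}$ leaves lie below active leaves.

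(1) A view that takes part in the phase either exists at its end or is deleted during it. There are at most $c_j$ views of each kind.

(2) Call a split *confirmed* if both witnesses later complete a verification in the same phase. Both children of the split node then have a certified node below them. If there are $d\ge1$ confirmed splits, there are therefore $d+1$ pairwise incomparable certified nodes. A certification increases the largest number of such nodes by at most one, so this number never exceeds $b_j$. Hence $d<b_j$.

An unconfirmed split has a witness that is not verified again in this phase. By Lemma 3.4, that view is not a witness of any later split in the phase. So there are at most $2c_j$ unconfirmed splits, by (1). In total there are at most $b_j+2c_j\le3c_j$ splits, and hence at most $3c_j/b_j\le6B$ flushes.

(3) Deletions at level $j$ cause at most $c_j$ deletions at level $j+1$. Splits cause at most $3c_j$. Flushes cause at most $(3c_j/b_j)\cdot2b_j=6c_j$. The end of the phase causes at most $2b_j\le2c_j$. There are no other causes. ∎

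### Proof of Theorem 3.6

The list of a view is fixed during a verification, and the state at each visit is determined before the test is drawn. By Lemma 2.6, the $\nu$-th verification completes with an unrealizable list with probability at most $\gamma/(\nu(\nu+1))$. With probability at least $1-\gamma$, this never happens. Assume so from now on.

Then certified claims are true and certified nodes are inhabited. The claim at a certified node has as its target the leaf of $T_j$ above that node. So every $\mathrm{Update}$ and $\mathrm{Refine}$ meets its precondition, and all models are sound.

*Phases.* Consider any finite part of the execution. Let $\Phi_j$ be the number of phases of level $j$, and $D_j$ the number of deleted views of level $j$. By Lemma 3.3, at most $2W/b_j$ phases succeed. At most $D_j/c_j$ are abandoned, and at most one is unfinished. With $X_j=c_j\Phi_j$, we obtain

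$$X_j\le4BW+D_j+c_j\le5BW+D_j .$$

We have $D_0<n$ by Lemma 2.5, and $D_{j+1}\le12X_j$ by Lemma 3.5. Induction gives $X_j\le(12^{j+1}-1)BW$. Hence

$$\sum_{j<r}X_j\le kn\cdot2^{O(\sqrt{\log n})}.$$

*Queries in a phase of level $j$.* There are at most $2c_j$ searches. Each poses one equivalence query and performs at most $\lceil\log m\rceil+2$ sifts of fewer than $n$ tests each.

Each view applies (R2) at most $3c_j\le6n$ times, since $P_j$ has at most that many splits.

By Lemma 3.4, a failed verification deletes its view. So a view starts a new verification only after its search, after a flush, or after being a witness. This gives at most $2c_j(1+6B)+6c_j=O(Bc_j)$ verifications. Each list has at most $2n+3c_j\le8n$ answers.

*Total.* The number of verifications is $O(B\sum_jX_j)$, which is polynomial in $kn$. Each verification therefore takes $O(n\log(kn/\gamma))$ visits. The number of rounds is

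$$O\Big(\sum_{j<r}X_j\cdot n\cdot\big(\log(2m)+B\log(kn/\gamma)\big)\Big)\le kn^2\cdot2^{O(\sqrt{\log n})}\cdot\log(km/\gamma),$$

and the number of equivalence queries is at most $2\sum_jX_j$.

These bounds hold for every finite part of the execution, so the algorithm stops. It stops only on `yes`. All data structures have polynomial size, given the bound on test lengths in the next proof, and all operations take polynomial time. ∎

### Proof of Theorem 3.7

Let $y_j$ be the largest length of a test that is run at a view of level $j$ or occurs in a conflict there. Put $y_r=0$.

Tests added to $P_j$ by splits have length at most $y_{j+1}$, and $\mathrm{Refine}$ only copies tests from $P_j$. A test added by $\mathrm{Update}$ has length 1, or is one symbol longer than a test already in $T_j$. At most $n-1$ operations add tests to $T_j$. Hence all tests in $T_j$ and $P_j$ have length at most $n+y_{j+1}$.

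Views prefix tests only by prefixes of counterexamples. So $y_j\le m+n+y_{j+1}$, and $y_j\le r(n+m)$ for all $j$.

The homing tree has depth less than $n$, and its tests have length at most $y_0$. The rest of a round costs $O(r(n+m))$ symbols. So a round costs $O(rn(n+m))$ symbols. ∎

### Proof of Lemma 4.1

Since $\varepsilon\le1/2$, the output $f(\sigma)$ is unique. It is also a prefix of $f(\sigma i)$ whenever $\sigma i$ is settled.

Start with the set $S$ containing only the empty word. As long as $|S|<2n$ and some word $ui$ with $u\in S$ and $i\in I$ is $f$-apart from all members of $S$, add it to $S$. The set remains prefix-closed, so its words have length less than $|S|$. If $|S|$ reaches $2n$, then (b) holds.

Otherwise, each $ui$ has a member $h(ui)\in S$ from which it is not $f$-apart. Let $\mathcal H$ have states $S$, the empty word as initial state, and transitions from $u$ to $h(ui)$ with input $i$ and output $f(u\mid i)$. We show that $\lambda^{\mathcal H}(u,\eta)=f(u\mid\eta)$ for all $u\in S$ and $|\eta|\le L$, by induction on $|\eta|$:

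$$\lambda^{\mathcal H}(u,i\eta)=f(u\mid i)\,f(h(ui)\mid\eta)=f(u\mid i)\,f(ui\mid\eta)=f(u\mid i\eta).$$

Taking $u$ to be the empty word gives (a). ∎

### Proof of Theorem 4.2

Initially $|V|=n\,(n|O|)^{kn}$, so $\ln|V|=O(kn\log n)$. The set $V$ never grows and never becomes empty.

Rule (M1) multiplies $|V|$ by at most $1-\varepsilon$, whatever the output. It is therefore applied $O(kn^{3/2}\log n)$ times.

Say that a *surprise* occurs when the learner finds that $f(\sigma)$ is not the true output on a settled word $\sigma$. A surprise multiplies $|V|$ by less than $\varepsilon=n^{-1/2}$. So there are $O(kn)$ surprises.

An application of (M2) ends the game, yields a surprise, or at least doubles $L$. Since $L\le2m$, there are $O(kn+\log m)$ equivalence queries.

In (M3), the $2n$ words lead from the current state of $\mathcal M$ to at most $n$ states. A state reached by $d$ of the words accounts for $\binom d2\ge d-1$ pairs. So at least $n$ unordered pairs $\{u,v\}$ lead to a common state. For such a pair, $\mathcal M$ gives the same output on $\eta_{uv}$ after $u$ as after $v$, whereas $f$ does not. Hence $f$ is wrong on $u\eta_{uv}$ or on $v\eta_{uv}$.

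Conditional on the past, (M3) therefore yields a surprise with probability at least

$$\frac{n}{2n(2n-1)}>\frac1{4n}.$$

The expected number of applications of (M3) is thus $O(kn^2)$. Every word that is run has length at most $2n+2m$. ∎

### Proof of Theorem 4.3

*The machines.* Let $p=\lfloor n/3\rfloor$, and fix an input $a$. The states are $d_j$, $s_j$ and $t_j$ for $j\in\mathbb Z_p$, and the machine starts in $d_0$.

- Every input leads from $d_j$ to $d_{j+1}$ for $j<p-1$, and from $d_{p-1}$ to $s_0$.
- Input $a$ leads from $s_j$ to $s_{j+1}$, and from $t_j$ to $t_{j+1}$.
- An input $b\ne a$ leads from $s_j$ to $t_{\pi(j,b)}$, and from $t_j$ to $d_0$.

The output is 1 on the transitions from $t_0$ to $d_0$, and 0 on all others. The $K=(k-1)p$ *entries* $\pi(j,b)$ are independent and uniform in $\mathbb Z_p$. The machine is strongly connected.

The only outputs that depend on $\pi$ occur on leaving a $t$-state. Each such output answers a *guess* of the form "is $\pi(j,b)=v$?", where $j$, $b$ and $v$ are determined by the inputs. Each guess made by running inputs requires a pass through all the $d$-states, and so costs at least $p$ symbols, with or without resets.

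*The teacher.* At an equivalence query, let $\rho$ be a word of length at most $p+1$ that leads from the current state to $s_0$. We choose $\rho$ so that it depends only on the inputs and resets so far, and makes at most one guess. The teacher goes through the entries $(j,b)$ in a fixed order. For each entry it examines the $p$ words $\rho\,a^jb\,a^lb$ with $0\le l<p$, and it returns the first word on which the hypothesis is wrong. These words have length at most $n+1$. If the hypothesis is right on all of them, the teacher answers in any valid way, and we stop counting. This happens no later than the final `yes`.

*Simulation by guesses.* We can compute the teacher's reply by making guesses and asking for at most one entry to be *revealed*. First make the guess in $\rho$, if there is one. Then go through the entries in order. The outputs of the hypothesis on the $p$ words for an entry fit at most one value. Guess that value, and continue if it is right. If it is wrong, or if no value fits, have the entry revealed and compute the reply.

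An equivalence query thus causes at most two wrong guesses and at most one revelation. When counting stops, every entry has been guessed correctly or revealed.

*Counting.* Fix one entry, and condition on all other entries and on the learner's random choices. As long as the guesses for this entry are wrong and it has not been revealed, the values guessed for it form a fixed sequence. The entry is among the first $\lfloor p/4\rfloor$ values of this sequence with probability at most $1/4$. Otherwise, it is either revealed or causes at least $\lfloor p/4\rfloor$ wrong guesses.

Let $E$ be the expected number of equivalence queries. The expected number of wrong guesses is then at least $\lfloor p/4\rfloor(3K/4-E)$. Suppose that $E\le(k-1)n/8\le K/2$. In expectation, at most $2E\le K$ wrong guesses come from equivalence queries. So the expected number of symbols is at least

$$p\left(\lfloor p/4\rfloor\frac K4-K\right)=\Omega(kn^3).\qquad\blacksquare$$
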